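# Optimal regularisation scales for Schwartz very weak solutions of Schrödinger type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias Junior, Ascanelli, Cappiello and Garetto proved that Schrödinger type equations with lower order coefficients in $C([0,T];\mathscr S')$ are very weakly well-posed in the Schwartz space. They regularise at the scale $\omega(\varepsilon)=1/\log\log\log\log(1/\varepsilon)$. We give a necessary and sufficient condition on the scale, for every real mollifier and every cut-off which is not rougher than it. The condition depends on the mollifier. It reads $\log(1/\omega)=o(\log\log(1/\varepsilon))$ in the Gevrey case, whereas a scale works for all Schwartz mollifiers exactly when $\log(1/\omega)=o(\log\log\log(1/\varepsilon))$. We also extend well-posedness to equations of real principal type of any order, with lower order coefficients that are tempered distributions in both time and space. The principal type condition is shown to be necessary.

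## 1. Introduction

The Schrödinger and Airy equations are the basic examples of dispersive equations. Their lower order perturbations are described by the operators
$$
S=D_t+P(D)+\sum_{|\alpha|\le p-1}c_\alpha(t,x)D^\alpha,\qquad D_t=-i\partial_t,\quad D=-i\partial_x,\tag{1.1}
$$
where $P$ is a real homogeneous polynomial of degree $p\ge2$. The choice $P(\xi)=|\xi|^2$ gives the operators of Schrödinger type. We study the Cauchy problem
$$
Su=f\quad\text{on }[0,T]\times\mathbb R^n,\qquad u(0)=g.\tag{1.2}
$$

For smooth complex coefficients and $P=|\xi|^2$, necessary conditions for well-posedness go back to Mizohata [14] and Ichinose [12]. Sufficient decay conditions were given by Doi [7] and by Kajitani and Baba [13]. At higher order the natural hypothesis is the *real principal type* condition
$$
\nabla P(\xi)\ne0\quad\text{for }\xi\neq0.\tag{1.3}
$$
See Chihara [6], and [3, 4] for smoothing estimates and Schwartz well-posedness of $p$-evolution equations.

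If the $c_\alpha$ are distributions, the products in (1.1) need not exist. In the very weak approach of Garetto and Ruzhansky [9], one regularises the coefficients at a scale $\omega(\varepsilon)$ and requires the solutions to grow at most like powers of $1/\varepsilon$. This requirement, and the use of logarithmic scales to meet it, come from Colombeau theory; see [15], and [11] for Schrödinger operators.

The closest earlier work is that of Arias Junior, Ascanelli, Cappiello and Garetto on the case $P=|\xi|^2$. In [1] they treat products $a(t)b(x)$ with $b$ in certain subclasses of $\mathscr S'$. Their main theorem in [2] gives Schwartz very weak well-posedness for all $c_\alpha\in C([0,T];\mathscr S')$. It rests on an energy estimate with constant $\exp(Ce^{\omega^{-J}})$, and it uses the scale $1/\log\log\log\log(1/\varepsilon)$.

This leads to the question we address: *for which principal parts, and at which scales, is (1.2) very weakly well-posed?* We proceed as follows.

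1. We prove an energy estimate whose constant is governed by the size $K$ of the coefficients and by the frequency beyond which their Fourier transforms are smaller than $e^{-CK}$.
2. We deduce well-posedness for every $P$ satisfying (1.3), for coefficients which may also be distributions in time, under an explicit condition on $\omega$.
3. We show that (1.3) is necessary, and that the condition on $\omega$ is necessary for Gevrey mollifiers.
4. For $p=2$ we prove the matching lower bound for every real mollifier. The Fourier tail of the mollifier leaves room for two very weak mirrors, and a first order term amplifies a wave bouncing between them. In particular, the double exponential in [2] cannot be avoided for general Schwartz mollifiers.

Section 2 contains the definitions and the main result. Sufficiency is proved in Sections 3–5 and necessity in Section 6. Section 7 deals with regular coefficients. The standard tools we quote are listed in the Appendix.

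## 2. Admissible scales and main result

We write $d=p-1$, $\mathscr S=\mathscr S(\mathbb R^n)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$ norm. The topology of $\mathscr S$ is defined by the norms
$$
\|u\|_s=\|\langle x\rangle^su\|+\|\langle D\rangle^{ds}u\|,\qquad s\in\mathbb N_0.
$$
A net $(u_\varepsilon)_{0<\varepsilon\le1}$ in $\mathscr S$ is *moderate* if for each $s$ there are $C,q$ with $\|u_\varepsilon\|_s\le C\varepsilon^{-q}$. It is *negligible* if $\|u_\varepsilon\|_s\le C_{s,q}\varepsilon^q$ for all $s,q$. For nets in $C([0,T];\mathscr S)$ these bounds must be uniform in $t$. A *scale* is a function $\omega:(0,1]\to(0,1]$ which tends to $0$ as $\varepsilon\to0$ and satisfies $\omega(\varepsilon)\ge c\varepsilon^r$ for some $c,r>0$.

Fix a cut-off $\phi\in\mathscr S$ and a mollifier $\psi\in\mathscr S$ with $\phi(0)=\widehat\psi(0)=1$. As in [2], put
$$
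R_\omega c=\phi(\omega x)\,(\psi_\omega*_xc),\qquad \psi_\omega(x)=\omega^{-n}\psi(x/\omega),
$$
for $c\in C([0,T];\mathscr S')$. If instead $c\in\mathscr S'(\mathbb R^{1+n})$, we first convolve in $t$ with $\omega^{-1}\varrho(t/\omega)$, where $\varrho\in\mathscr S(\mathbb R)$ has integral one, and restrict to $[0,T]$.

**Definition 2.1.** Problem (1.2) is *very weakly well-posed at the scale $\omega$* if the following holds. Let $(f_\varepsilon)$, $(g_\varepsilon)$ be moderate, and let the coefficients of $S_\varepsilon$ differ from $R_{\omega(\varepsilon)}c_\alpha$ by negligible nets. Then:

- each problem $S_\varepsilon u_\varepsilon=f_\varepsilon$, $u_\varepsilon(0)=g_\varepsilon$ has exactly one solution in $C([0,T];\mathscr S)$;
- the net $(u_\varepsilon)$ is moderate;
- negligible changes of the coefficients and data change $(u_\varepsilon)$ by a negligible net.

The scale is *admissible* for $(P,\phi,\psi)$ if this is true for all $c_\alpha\in C([0,T];\mathscr S')$.

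Regularisations of tempered data are moderate, by Lemma 2.6 below. Thus well-posedness at any one scale implies Schwartz very weak well-posedness in the sense of [2].

We measure the roughness of $\psi$ by
$$
\Lambda_\psi(k)=\sup\Big(\{1\}\cup\{|\xi|:\ |\widehat\psi(\xi)|\ge e^{-k}\}\Big),\qquad k\ge1.
$$
We define $\Lambda_\phi$ in the same way and set $\Lambda=\max(\Lambda_\phi,\Lambda_\psi)$. Always $\Lambda(k)\le Ce^k$. We say that $\psi$ is of *Gevrey type* if $|\widehat\psi(\xi)|\le Ce^{-|\xi|^\delta}$ for some $\delta>0$. In that case $\Lambda_\psi(k)\le Ck^{1/\delta}$.

**Theorem 2.2.** *Let $\omega=\omega(\varepsilon)$ be a scale. All asymptotic conditions refer to $\varepsilon\to0$.*

*(i) Assume (1.3) and*
$$
\omega^{-N}\Lambda(\omega^{-N})^{p-1}=O(\log(1/\varepsilon))\quad\text{for every }N\in\mathbb N.\tag{2.1}
$$
*Then $\omega$ is admissible. Problem (1.2) is also very weakly well-posed at this scale for all $c_\alpha\in\mathscr S'(\mathbb R^{1+n})$.*

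*(ii) If $\omega$ is admissible, then (1.3) holds and*
$$
\omega^{-N}=O(\log(1/\varepsilon))\quad\text{for every }N\in\mathbb N.\tag{2.2}
$$

*(iii) If $\omega$ is admissible, $p=2$ and $\psi$ is real-valued, then*
$$
\omega^{-N}\Lambda_\psi(\omega^{-N})=O(\log(1/\varepsilon))\quad\text{for every }N\in\mathbb N.\tag{2.3}
$$

**Corollary 2.3.**

*(a) Let $p=2$, let $\psi$ be real, and suppose $\Lambda_\phi(k)\le Ck^C\Lambda_\psi(k^C)$ for some $C\geq 1$, which is automatic if $\phi$ is of Gevrey type. Then $\omega$ is admissible if and only if $P$ is nondegenerate and (2.3) holds.*

*(b) Let $p\ge2$ and let $\phi,\psi$ be of Gevrey type. Then $\omega$ is admissible if and only if (1.3) holds and*
$$\log(1/\omega)=o(\log\log(1/\varepsilon)).$$

*(c) Let $P$ be a nondegenerate quadratic form. Then $\omega$ is admissible for every pair $\phi,\psi$ if and only if*
$$\log(1/\omega)=o(\log\log\log(1/\varepsilon)).$$

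*Proof.* Condition (2.1) is equivalent to (2.3) in case (a) and to (2.2) in case (b). The condition in (c) says that $\omega^{-N}=o(\log\log(1/\varepsilon))$ for every $N$, and it implies (2.1) because $\Lambda(k)\le Ce^k$. Conversely, apply (iii) with $\widehat\psi(\xi)=\exp(-\log^2\langle\xi\rangle)$, for which $\Lambda_\psi(k)\sim e^{\sqrt k}$. ∎

**Remark 2.4.** For given coefficients, the proof uses (2.1) for only one $N$. Hence, under (1.3) and for $\phi,\psi$ of Gevrey type, each problem is well-posed at the scale $(\log(e/\varepsilon))^{-\kappa}$ for some $\kappa>0$. By (ii), no single $\kappa$ serves all problems.

**Remark 2.5.** The conditions in Theorem 2.2 need not match if the cut-off is rougher than allowed in (a), or if $p>2$ and the pair $\phi,\psi$ is not of Gevrey type. We do not determine the exact threshold in those cases. The coefficients constructed for (iii) depend on time, while those for (ii) do not.

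### 2.1. Regularisation of the coefficients

**Lemma 2.6.** *Let $c$ belong to $C([0,T];\mathscr S')$ or to $\mathscr S'(\mathbb R^{1+n})$. Then $R_\omega c\in C([0,T];\mathscr S)$ and $\|R_\omega c(t)\|_s\le C_s\omega^{-N_s}$ for $0<\omega\le1$. For each $k\ge1$ we can write $R_\omega c=c^\flat+c^\sharp$ with*
$$
\operatorname{supp}\widehat{c^\flat}(t,\cdot)\subset\{|\eta|\le4\Lambda(k)/\omega\},\qquad
\|c^\sharp(t)\|_s\le C_s\omega^{-N_s}e^{-k/2}.
$$
*The constants $C_s,N_s$ do not depend on $t,\omega,k$.*

*Proof.* Perform the convolution in time, if there is one. Then for some $r$ we have
$$
|\langle c(t),\varphi\rangle|\le C\omega^{-r}\max_{|\beta|\le r}\sup_x\langle x\rangle^r|\partial^\beta\varphi(x)|,\qquad t\in[0,T].
$$
For continuous curves this follows from the Banach–Steinhaus theorem. Hence
$$
\langle x\rangle^j|\partial^\beta R_\omega c|\le C\omega^{-n-3r-j-|\beta|}\,\|\phi\|_{s'}\|\psi\|_{s'},\qquad s'=s'(r,j,\beta).\tag{2.4}
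$$
This bound does not use the normalisation of $\phi,\psi$. A bounded, weakly continuous curve in the Montel space $\mathscr S$ is continuous, so the first assertion follows.

Choose $\chi\in C_c^\infty(\{|\xi|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Set $\psi^\flat=\chi(D/\Lambda(k))\psi$ and $\psi^\sharp=\psi-\psi^\flat$. The functions $F=\widehat{\psi^\sharp}$ form a bounded set in $\mathscr S$, and $|F|\le e^{-k}$. The Landau–Kolmogorov inequality gives $|\partial^\beta F|\le C_\beta e^{-3k/4}$. Therefore
$$
\langle\xi\rangle^j|\partial^\beta F|=|\partial^\beta F|^{2/3}\big(\langle\xi\rangle^{3j}|\partial^\beta F|\big)^{1/3}\le C_{j,\beta}e^{-k/2}.
$$
Split $\phi$ in the same way, and let $c^\flat$ be the regularisation formed with $\phi^\flat,\psi^\flat$. Its spectrum lies in $\{|\eta|\le2(\omega+\omega^{-1})\Lambda(k)\}$. Bilinearity in $(\phi,\psi)$ and (2.4) give the bound for $c^\sharp$. ∎

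## 3. Solving the regularised problem

The sufficiency proof depends on the following estimate for smooth coefficients, which is proved in Section 5.

**Proposition 3.1.** *Assume (1.3) and let $c_\alpha,f\in C([0,T];\mathscr S)$, $g\in\mathscr S$. Then (1.2) has a unique solution $u\in C([0,T];\mathscr S)$. Put*
$$
\Gamma(t,\eta)=\sum_{|\alpha|\le d}\ \sum_{|\beta|\le2}|\partial_\eta^\beta\widehat c_\alpha(t,\eta)|.
$$
*For each $s$ there are $A,C>0$, depending only on $s,P,T$, with the following property. If $K,L\ge1$ and, for all $t$,*
$$
\int\Gamma(t,\eta)\,d\eta\le K,\qquad
\int_{|\eta|>L}\langle\eta\rangle^{d(s+1)}\Gamma(t,\eta)\,d\eta\le e^{-AK},\tag{3.1}
$$
*then*
$$
\|u(t)\|_s\le\exp\big(CK^{3p^2}L^{p-1}\big)\Big(\|g\|_s+\int_0^t\|f(t')\|_s\,dt'\Big).\tag{3.2}
$$
*The same constants serve on subintervals of $[0,T]$.*

**Remark 3.2.** If the coefficients range over a bounded subset of $C([0,T];\mathscr S)$, we can choose first $K$ and then $L$ so that (3.1) holds on the whole set. If $u,u'$ have the same data and coefficients $c_\alpha,c'_\alpha$, then
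$$S(u-u')=\sum(c'_\alpha-c_\alpha)D^\alpha u'.$$
So on bounded sets of coefficients the solution depends continuously on them with respect to the seminorms $\int_0^T\|c_\alpha(t)\|_s\,dt$. The same identity, applied to difference quotients, shows that the solution with coefficients $c_\alpha+zb_\alpha$ is holomorphic in $z\in\mathbb C$. Piecewise continuous coefficients are covered by solving on successive intervals.

**Theorem 3.3.** *Assume (1.3), and let the $c_\alpha$ be as in Lemma 2.6. There is $N$, independent of $s$, such that for $0<\omega\le1$ the solution of (1.2) with coefficients $R_\omega c_\alpha$ and data as in Proposition 3.1 satisfies*
$$
\|u(t)\|_s\le\exp\big(C_s\,\omega^{-N}\Lambda(\omega^{-N})^{p-1}\big)\Big(\|g\|_s+\int_0^t\|f(t')\|_s\,dt'\Big).\tag{3.3}
$$
*The estimate also holds for the coefficients $R_\omega c_\alpha+c'_\alpha$, uniformly when $e^{\omega^{-N}}c'_\alpha$ stays in a bounded subset of $C([0,T];\mathscr S)$.*

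*Proof.* By Lemma 2.6 there is $N_0\ge1$ such that the first condition in (3.1) holds with $K=\omega^{-N_0}$ for small $\omega$. Set
$$
k=\omega^{-N_0-1},\qquad L=4\Lambda(k)/\omega,\qquad N=3p^2N_0+p.
$$
The parts $c_\alpha^\flat$ do not contribute to the second integral in (3.1). That integral is therefore at most $C_s\omega^{-C_s}e^{-k/2}$. Since $K=\omega k$, this is less than $e^{-AK}$ when $\omega$ is below some $\omega_s>0$, and (3.2) gives (3.3). For $\omega\ge\omega_s$ the coefficients stay in a bounded set, and Remark 3.2 applies. ∎

## 4. From the energy estimate to very weak solutions

We now prove Theorem 2.2(i).

### 4.1. Existence

Take $N$ from Theorem 3.3. By (2.1), both $e^{\omega(\varepsilon)^{-N}}$ and the exponential factor in (3.3) are at most $C_s\varepsilon^{-q_s}$. In particular, negligible perturbations of the coefficients satisfy the hypothesis of Theorem 3.3. Each regularised problem is uniquely solvable by Proposition 3.1, and (3.3) shows that moderate data give a moderate net of solutions.

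### 4.2. Uniqueness

Let $u'_\varepsilon$ correspond to negligibly modified coefficients and data. It is moderate by Section 4.1. Hence
$$
S_\varepsilon(u_\varepsilon-u'_\varepsilon)=f_\varepsilon-f'_\varepsilon+(S'_\varepsilon-S_\varepsilon)u'_\varepsilon
$$
is negligible, and so is the initial value of $u_\varepsilon-u'_\varepsilon$. By (3.3), $u_\varepsilon-u'_\varepsilon$ is negligible. ∎

## 5. Proof of Proposition 3.1

As in [6, 7, 13], we use a weight which decreases along the bicharacteristics. We apply it to a Gaussian wave packet transform of $u$. This avoids inverting an operator with an exponentially large symbol.

Fix $s$. Let $M\ge1$ be a parameter, and put
$$h=M^2L,\qquad \langle\xi\rangle_h=(h^2+|\xi|^2)^{1/2}.$$
Constants in this section do not depend on $K,L,M$.

### 5.1. The wave packet transform

Let $\gamma(y)=(2\pi)^{-n/2}\pi^{-n/4}e^{-|y|^2/2}$. For a polynomial $q$ set
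$$
\mathcal T_qu(x,\xi)=M^{n/2}\int e^{-iy\cdot\xi}(q\gamma)(M(y-x))\,u(y)\,dy.
$$
The map $\mathcal T=\mathcal T_1$ is an isometry from $L^2(\mathbb R^n)$ into $L^2(\mathbb R^{2n})$. The next lemma is a scaled form of the usual change of window argument [10].

**Lemma 5.1.** *Let $w>0$ satisfy $|\nabla_x\log w|\le C_0M$ and $|\nabla_\xi\log w|\le C_0/M$. Then, for $v\in\mathscr S$ and $|\alpha|\le d$,*
$$
\|\langle x\rangle^2w\,\mathcal Tv\|\le C\sum_{|\beta|\le2}\|w\,\mathcal T(y^\beta v)\|,\qquad
\|w\,\mathcal TD^\alpha v\|\le C\|\langle\xi\rangle_h^dw\,\mathcal Tv\|,
$$
*where $C$ depends only on $C_0,n,d$.*

*Proof.* A Gaussian integration bounds the kernel of $\mathcal T_q\mathcal T^*$ by
$$
C_q\exp\big(-\tfrac18(M^2|x-x'|^2+M^{-2}|\xi-\xi'|^2)\big).
$$
Since $\mathcal T_q=\mathcal T_q\mathcal T^*\mathcal T$, Young's inequality gives $\|w\mathcal T_qv\|\le C_q\|w\mathcal Tv\|$. The same holds for the weight $\langle\xi\rangle_h^dw$. Now iterate the identities
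$$
x_j\mathcal T_qv=\mathcal T_q(y_jv)-M^{-1}\mathcal T_{y_jq}v,\qquad
\mathcal T_qD_jv=\xi_j\mathcal T_qv+iM\,\mathcal T_{\partial_jq-y_jq}v,
$$
and use $1\le M\le\langle\xi\rangle_h$. ∎

### 5.2. The weight and the principal part

Consider the vector field of Morawetz type $X(x)=(2-\langle x\rangle^{-1/p})\,x/\langle x\rangle$. For $v\in\mathbb R^n$ and $a=(x\cdot v)^2/\langle x\rangle^2\le|v|^2$,
$$
v\cdot X'(x)v=\frac{2-\langle x\rangle^{-1/p}}{\langle x\rangle}(|v|^2-a)+\frac{a}{p\langle x\rangle^{1+1/p}}\ \ge\ \frac{|v|^2}{p\langle x\rangle^{1+1/p}}.\tag{5.1}
$$
Define
$$
W=\exp\Big(-M\frac{X(x)\cdot\nabla P(\xi)}{\langle\xi\rangle_h^d}\Big)\big(|x|^2+\langle\xi\rangle_h^{2d}\big)^s,\qquad
m=\langle x\rangle^{-1-1/p}\langle\xi\rangle_h^d,
$$
$$
\mathcal E(u)=\iint W|\mathcal Tu|^2\,dx\,d\xi,\qquad \mathcal D(u)=\iint mW|\mathcal Tu|^2\,dx\,d\xi.
$$
Differentiation gives
$$
|\partial_x^\beta\partial_\xi^\nu W|\le C_{\beta,\nu}M^{|\beta|+|\nu|}\langle x\rangle^{-|\beta|}h^{-|\nu|}W.\tag{5.2}
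$$
By (1.3), $|\nabla P|^2\ge c\langle\xi\rangle_h^{2d}-Ch^{2d}$. Also $|x\cdot\nabla P|\le C(|x|^2+\langle\xi\rangle_h^{2d})$. Together with (5.1), this yields
$$
\nabla P\cdot\nabla_xW\le(-c_1Mm+CMh^d)\,W,\qquad c_1>0.\tag{5.3}
$$

We compute the derivative of $\mathcal E$ along the free flow exactly. By (A1), $\mathcal E$ is the quadratic form with Weyl symbol $W*\mathcal G$, where $\mathcal G=\pi^{-n}e^{-M^2|x|^2-|\xi|^2/M^2}$. If $B$ has Weyl symbol $b$, then $i[P(D),B]$ has Weyl symbol
$$i\big(P(\xi+D_x/2)-P(\xi-D_x/2)\big)b.$$
Moreover $\xi_j(F*\mathcal G)=(Z_jF)*\mathcal G$, where the operators $Z_j=\xi_j-\frac{M^2}2\partial_{\xi_j}$ commute with each other and with $D_x$. Therefore
$$
\frac{d}{dt}\mathcal E(e^{-itP(D)}u)\Big|_{t=0}=\iint(\mathcal LW)|\mathcal Tu|^2,\qquad
\mathcal L=i\big(P(Z+D_x/2)-P(Z-D_x/2)\big).
$$
The operator $\mathcal L-\nabla P(\xi)\cdot\nabla_x$ is a fixed linear combination of terms $M^{2j}\xi^\mu\partial_\xi^\nu\partial_x^\beta$ with
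$$
|\beta|\ge1,\qquad|\mu|\le d-1,\qquad|\nu|\le j,\qquad j+|\beta|\le p.
$$
Since $(1+1/p)(1-1/d)\le1$, we have $\langle x\rangle^{-1}\langle\xi\rangle_h^{d-1}\le m^{1-1/d}$. By (5.2) and Young's inequality,
$$
|\mathcal LW-\nabla P\cdot\nabla_xW|\le CM^{3p}m^{1-1/d}W\le(m+CM^{3pd})W.
$$
Combining this with (5.3), we obtain
$$
\iint(\mathcal LW)|\mathcal Tu|^2\le-(c_1M-1)\,\mathcal D(u)+CM^{3p^2}L^d\,\mathcal E(u).\tag{5.4}
$$

### 5.3. The lower order terms

Put $w=(mW)^{1/2}\langle\xi\rangle_h^{-d}$. Then $|\nabla_x\log w|\le CM$ and $|\nabla_\xi\log w|\le C/(ML)$, so Lemma 5.1 applies. Furthermore,
$$
\frac{w(x,\xi+\eta)}{w(x,\xi)}\le
\begin{cases}
C,&|\eta|\le L,\\
e^{C_2M}\langle\eta\rangle^{d(s+1)},&\eta\in\mathbb R^n.
\end{cases}\tag{5.5}
$$
The second bound holds because the exponent in the definition of $W$ is $O(M)$.

Since $W^{1/2}m^{-1/2}\le\langle x\rangle^2w$, the Cauchy–Schwarz inequality and Lemma 5.1 give
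$$
\Big|\iint W\,\mathcal T(c_\alpha D^\alpha u)\,\overline{\mathcal Tu}\Big|
\le C\,\mathcal D(u)^{1/2}\sum_{|\beta|\le2}\|w\,\mathcal T(y^\beta c_\alpha D^\alpha u)\|.
$$
Expand $y^\beta c_\alpha$ by Fourier inversion, and use $\mathcal T(e^{i\eta\cdot y}v)(x,\xi)=\mathcal Tv(x,\xi-\eta)$. By (3.1) and (5.5), the last sum is at most
$$C(K+e^{C_2M-AK})\|w\,\mathcal TD^\alpha u\|.$$
Lemma 5.1 gives $\|w\,\mathcal TD^\alpha u\|\le C\mathcal D(u)^{1/2}$. Hence
$$
2\sum_\alpha\Big|\iint W\,\mathcal T(c_\alpha D^\alpha u)\,\overline{\mathcal Tu}\Big|\le C_3\big(K+e^{C_2M-AK}\big)\mathcal D(u).\tag{5.6}
$$

### 5.4. Choice of $M$, energy estimate and existence

Choose $C_4\ge1$ with $c_1C_4\ge2C_3+1$, and set $M=C_4K$ and $A=C_2C_4$. Then the negative term in (5.4) absorbs (5.6). A solution in $C([0,T];\mathscr S)$ is of class $C^1$ by the equation, and it satisfies
$$
\frac d{dt}\mathcal E(u)\le CK^{3p^2}L^d\,\mathcal E(u)+2\,\mathcal E(u)^{1/2}\mathcal E(f)^{1/2}.
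$$
The two marginals of $|\mathcal Tu|^2$ are the convolutions of $|u|^2$ and $(2\pi)^{-n}|\widehat u|^2$ with Gaussian probability densities of widths $1/M$ and $M$. By Peetre's inequality, $\mathcal E(u)$ and $\|u\|_s^2$ are therefore comparable up to a factor $e^{CM}h^C\le e^{C'KL}$. Gronwall's lemma gives (3.2). Since (3.1) always holds for some $K,L$, uniqueness follows.

For existence, replace $D^\alpha$ in (1.1) by $J_\delta D^\alpha$, where $J_\delta$ is a Friedrichs mollifier with nonnegative kernel supported in $\{|y|\le\delta\}$. The lower order part now maps $L^2$ continuously into $\mathscr S$. Picard iteration in $L^2$ and Duhamel's formula give a solution $u^\delta\in C^1([0,T];\mathscr S)$.

Translating $v$ translates $|\mathcal Tv|$ in $x$, so $\|w\mathcal TJ_\delta v\|\le C\|w\mathcal Tv\|$ for $\delta\le1/M$. The argument above thus bounds each norm $\|u^\delta(t)\|_s$ uniformly for small $\delta$. Hence $(u^{1/j})_j$ is bounded in $C^1([0,T];\mathscr S)$. By the Ascoli theorem and the Montel property, a subsequence converges in $C([0,T];\mathscr S)$, and its limit solves (1.2). ∎

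## 6. Necessity of the conditions

We prove Theorem 2.2(ii) in Sections 6.1 and 6.2, and Theorem 2.2(iii) in Sections 6.3–6.6.

### 6.1. The principal type condition

We use asymptotic solutions, in the classical manner of [12, 14]. Suppose $\nabla P(\vartheta)=0$ for a unit vector $\vartheta$. Then $P(\vartheta)=0$ by Euler's identity. Take $i(\vartheta\cdot D)^d$ as the lower order part. For any fixed $\varepsilon$,
$$
iS_\varepsilon=\partial_t+iP(D)-b(x)(\vartheta\cdot D)^d,\qquad b(x)=\phi(\omega(\varepsilon) x).
$$
Suppose this problem is uniquely solvable for all Schwartz data. The closed graph theorem gives $C,s$ such that
$$
\|u(t_*)\|\le C\Big(\|u(0)\|_s+\sup_{t\le t_*}\|S_\varepsilon u(t)\|_s\Big)\tag{6.1}
$$
for all $t_*\le T$ and $u\in C^1([0,t_*];\mathscr S)$. To pass from $[0,T]$ to $[0,t_*]$, extend the source as a constant in time and continue $u$ from $t_*$. This is possible because the equation is autonomous.

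For $u=e^{i\nu\vartheta\cdot x}v(\theta,x)$ with $\theta=\nu^dt$, we have
$$
iS_\varepsilon u=\nu^de^{i\nu\vartheta\cdot x}(\partial_\theta-b-\nu^{-1}Q_\nu)v.
$$
Here $Q_\nu$ is a differential operator whose coefficients are bounded with all derivatives, uniformly in $\nu\ge1$. Take
$$
v=e^{\theta b}\sum_{j<J}\nu^{-j}a_j,\qquad a_0=e^{-|x|^2},\qquad
a_{j+1}(\theta)=\int_0^\theta e^{-\theta'b}Q_\nu\big(e^{\theta'b}a_j(\theta')\big)\,d\theta'.
$$
The $a_j$ are polynomials in $\theta$ with coefficients bounded in $\mathscr S$, and
$$(\partial_\theta-b-\nu^{-1}Q_\nu)v=-\nu^{-J}Q_\nu(e^{\theta b}a_{J-1}).$$
Let $\mu=\max\operatorname{Re}b\ge1$, and define $t_*$ by $e^{\mu\nu^dt_*}=\nu^{ds+1}$. For $J$ large, the right side of (6.1) is $O(\nu^{ds})$. Integration over a ball of radius $1/\log\nu$ about a maximum point of $\operatorname{Re}b$ shows that the left side is at least $c\nu^{ds+1}(\log\nu)^{-n/2}$. This is a contradiction for large $\nu$.

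From now on we assume (1.3).

### 6.2. The logarithmic condition

**Lemma 6.1.** *Fix the coefficients, a sequence $\varepsilon_j\to0$ and times $t_j\in[0,T]$. Let $U_j$ be the propagator from $0$ to $t_j$ for the coefficients $R_{\omega(\varepsilon_j)}c_\alpha$. Suppose that $G_j/\log(1/\varepsilon_j)\to\infty$, and that there are $g_j\in\mathscr S$ with*
$$\|U_jg_j\|\ge e^{G_j},\qquad \|g_j\|_s\le e^{o(G_j)}\quad\text{for each }s.$$
*Then, for some $g\in\mathscr S$, the solutions with $f_\varepsilon=0$ and $g_\varepsilon=g$ do not form a moderate net.*

*Proof.* We have $e^{-G_j/4}g_j\to0$ in $\mathscr S$, so the maps $e^{-G_j/2}U_j:\mathscr S\to L^2$ are not equicontinuous. By the Banach–Steinhaus theorem they are unbounded at some $g$. ∎

Suppose (2.2) fails. Then for some $N$ the quantity $G=\omega^{-N}$ satisfies $G/\log(1/\varepsilon)\to\infty$ along a sequence $\varepsilon\to 0$. Take $c_0=ix_1^r$ with an integer $r>N(p+1+n/2)$, and let the other coefficients vanish. In the variable $y=\omega x$ the regularised equation is
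$$
\partial_tu=-i\omega^pP(D_y)u+\omega^{-r}b_\omega(y)u,\qquad
b_\omega(y)=\phi(y)\int(y_1-\omega^2z_1)^r\psi(z)\,dz.
$$
Here $b_\omega\to y_1^r\phi$ in $\mathscr S$. So for small $\omega$ the number $\mu_\omega=\max\operatorname{Re}b_\omega$ is at least some $c>0$, and it is attained in a fixed ball. The propagator over a time $t$ has $L^2$ norm at most $\exp(t\omega^{-r}\mu_\omega)$.

Take $u(0)=e^{-|y|^2}$ and $v=\exp(t\omega^{-r}b_\omega)u(0)$. At time $t=G\omega^r$ we have
$$
\|u-v\|\le C\omega^rG^{p+1}e^{G\mu_\omega},\qquad\|v\|\ge cG^{-n/2}e^{G\mu_\omega}.
$$
The first bound is Duhamel's formula. The second follows by integrating over a ball of radius $1/G$ about a maximum point. By the choice of $r$, we get $\|u\|\ge e^{c'G}$. In the variable $x$, the Schwartz norms of $u(0)$ are bounded by powers of $1/\omega$. Lemma 6.1 shows that $\omega$ is not admissible, which completes the proof of (ii). ∎

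### 6.3. The short-time propagator

For the rest of Section 6, $P$ is a nondegenerate quadratic form. We write $F_t=e^{-itP(D)}$, and $\operatorname{Op}(a)=a^w(x,\hbar D)$ for the Weyl quantisation with parameter $0<\hbar\le\min(1,T)$.

**Lemma 6.2.** *Let $\rho_0,\dots,\rho_n=O(\omega)$ in $\mathscr S$ as $\omega\to0$. Then the propagator over the time $\hbar$ of*
$$D_t+P(D)+\sum_{l=1}^n\rho_lD_l+\hbar^{-1}\rho_0$$
*equals $F_\hbar\operatorname{Op}(\sigma)$. Here $\sigma-1$ and each of its derivatives are $O(\omega)$, uniformly on $\mathbb R^{2n}$ and in $\hbar$.*

*Proof.* Allow $\rho\in C([0,\hbar];\mathscr S)^{n+1}$, with the norm
$$
|\rho|=\sup_t\sum_l\sum_{|\beta|\le2}\int\langle\eta\rangle|\partial^\beta\widehat\rho_l(t,\eta)|\,d\eta,
$$
and write the propagator as $F_\hbar V[\rho]$. Apply Proposition 3.1 with $s=0$ and $K=L=1$ to the first order part. Treat $\hbar^{-1}\rho_0u$ as a source and use Gronwall's lemma on $[0,\hbar]$. This gives $\|V[\rho]\|_{L^2\to L^2}\le C$ on the ball $|\rho|<e^{-A}$, uniformly in $\hbar$.

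By Remark 3.2, $V$ is holomorphic on complex lines. Cauchy's estimates then show that $V$ is smooth in operator norm, with each derivative bounded on the ball of half the radius, uniformly in $\hbar$. Also $V[0]=I$.

Let $\mathcal W_{a,\eta}u(x)=e^{i\eta\cdot x/\hbar}u(x-a)$. Galilean invariance gives $\mathcal W_{a,\eta}^{-1}V[\rho]\mathcal W_{a,\eta}=V[\rho^{a,\eta}]$, where
$$
\rho^{a,\eta}(t,x)=\Big(\rho_0+\sum_{l\ge1}\eta_l\rho_l,\ \rho_1,\dots,\rho_n\Big)\big(x+a+t\hbar^{-1}\nabla P(\eta)\big).
$$
Since $0\le t/\hbar\le1$, every derivative of $\rho^{a,\eta}$ in $(a,\eta)$ at $0$ has norm $O(\omega)$. By the chain rule, $V[\rho]-I$ and all its iterated commutators with the $D_l$ and the $x_l/\hbar$ are $O(\omega)$ on $L^2$. The conclusion follows from Beals' theorem (A2). ∎

### 6.4. Amplifiers and mirrors

Let $\psi$ be real. In view of (ii), it suffices to show that a scale which satisfies (2.2) and violates (2.3) is not admissible. For such a scale there are $N$ and $\varepsilon_j\to0$ such that, with
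$$
\omega=\omega(\varepsilon_j),\qquad k=\omega^{-N},\qquad G=k\Lambda_\psi(k),
$$
we have $G/\log(1/\varepsilon_j)\to\infty$. We omit the index $j$ and take it large. Constants, including those in exponents, may depend on the seminorm considered but never on $j$.

By (2.2), $\Lambda_\psi(k)$ grows faster than every power of $1/\omega$. Choose $\zeta$ with $|\zeta|=\Lambda_\psi(k)$ and $|\widehat\psi(\zeta)|\ge e^{-k}$. Set
$$
\vartheta=\zeta/|\zeta|,\qquad\hbar=2\omega/|\zeta|,\qquad\tau=\hbar^3,\qquad K=k/\omega.
$$
Using $|\zeta|\le Ce^k$, we find
$$
\hbar=O(\omega^q)\ \text{ for every }q,\qquad k+\log(1/\hbar)=o(K),\qquad K=o(G).\tag{6.2}
$$

Move the origin to a point $x_\omega$ with $|x_\omega|=\omega^{-1/2}$. In the new coordinates the regularisation is
$$\widetilde Rc=\widetilde\phi\cdot(\psi_\omega*c),\qquad \widetilde\phi(x)=\phi(\omega x+\omega x_\omega).$$
By Taylor's formula, $\omega^{-1/2}(I-\widetilde R)$ sends bounded families in $\mathscr S$ to bounded families.

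*The amplifiers.* Fix $\Phi\in C_c^\infty(\mathbb R^n;[-1,1])$ which equals $-1$ near $0$ and equals $1$ near the compact set $\{\nabla P(\xi):|\xi|=1\}$. Define a vector field $b$ by $b\cdot D=i\nabla\Phi\cdot\nabla P(D)$. With $r=2N+5$, take the first order coefficients
$$
c^\pm=\pm K\sum_{l=0}^{r-1}(I-\widetilde R)^lb.\tag{6.3}
$$
Then $\widetilde Rc^\pm=\pm K\big(b-(I-\widetilde R)^rb\big)=\pm Kb+O(\omega)$ in $\mathscr S$.

Since $e^{\mp K\Phi}De^{\pm K\Phi}=D\mp iK\nabla\Phi$, the large first order terms cancel in
$$e^{\mp K\Phi}\big(P(D)+\widetilde Rc^\pm\cdot D\big)e^{\pm K\Phi}.$$
This operator is $P(D)$ plus first order terms with coefficients $O(\omega)$ and a potential $O(K^2)$, both in $\mathscr S$. As $\hbar K^2=O(\omega)$, Lemma 6.2 applies. The regularised propagators over the time $\hbar$ for the coefficients $c^\pm$ are therefore
$$
U_\pm=e^{\pm K\Phi}F_\hbar\operatorname{Op}(\sigma_\pm)e^{\mp K\Phi},\tag{6.4}
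$$
where $\sigma_\pm=1+O(\omega)$ with all derivatives.

*The mirrors.* Let $Y_\pm=e^{\pm i\zeta\cdot x/\omega}=e^{\pm2i\vartheta\cdot x/\hbar}$. For $|z|=1$ take the potentials
$$
c_0=z\omega Y_\pm,\qquad\text{so that}\qquad\widetilde Rc_0=z\omega\,\widehat\psi(\pm\zeta)\,Y_\pm\widetilde\phi.\tag{6.5}
$$
Let $V_\pm(z)$ be the corresponding regularised propagator over the time $\tau$. Its Dyson series is an entire power series in $z$, in which the coefficient of $z$ is
$$
-i\omega\,\widehat\psi(\pm\zeta)\int_0^\tau F_{\tau-t}\,Y_\pm\widetilde\phi\,F_t\,dt.
$$

One *round trip* is the propagator $\mathcal U(z,z')=V_+(z')U_-V_-(z)U_+$. It takes the time $2\hbar+2\tau\le3\hbar$. Let $\mathcal M$ be the mean of $\overline{zz'}\,\mathcal U(z,z')$ over $|z|=|z'|=1$. Put $E_\pm=e^{K(\pm\Phi-1)}$, so that $0<E_\pm\le1$. By (6.4) and the identity $\widehat\psi(-\zeta)=\overline{\widehat\psi(\zeta)}$,
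$$
\mathcal M=-\omega^2\tau^2|\widehat\psi(\zeta)|^2e^{4K}\ e^{K\Phi}\mathcal Ne^{-K\Phi},\tag{6.6}
$$
where $\mathcal N$ is the mean over $(t,t')\in[0,\tau]^2$ of
$$
\mathcal N_{t,t'}=E_-F_{\tau-t'}Y_+\widetilde\phi\,F_{t'}E_-\ F_\hbar\operatorname{Op}(\sigma_-)\ E_+F_{\tau-t}Y_-\widetilde\phi\,F_tE_+\ F_\hbar\operatorname{Op}(\sigma_+).
$$

### 6.5. An eigenvalue of the round trip

The round trip will be repeated too many times for an approximate solution to be useful. We obtain an exact eigenfunction by computing a trace.

**Lemma 6.3.** *The operator $\mathcal N$ has an eigenvalue $\lambda$ with $|\lambda|\ge\hbar^C$. A corresponding eigenfunction $g'$ with $\|g'\|=1$ satisfies $\|g'\|_s\le\hbar^{-C_s}$.*

*Proof.* We have the exact identities
$$
\operatorname{Op}(a)F_t=F_t\operatorname{Op}\big(a(x+t\hbar^{-1}\nabla P(\xi),\xi)\big),\qquad
\operatorname{Op}(a)Y_\pm=Y_\pm\operatorname{Op}\big(a(x,\xi\pm2\vartheta)\big).
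$$
Use them to move all the factors $F$ and $Y$ in $\mathcal N_{t,t'}$ to the left. Their product is the Fourier multiplier
$$
\exp\Big(-i(\hbar+\tau+t-t')P(D)-i(\hbar+\tau+t'-t)P(D-2\vartheta/\hbar)\Big).
$$
Since $\tau=\hbar^3$, this multiplier equals $\Omega(\hbar D)$ with
$$
\Omega(\xi)=\exp\Big(-\frac{2i}\hbar\big(P(\xi-\vartheta)+P(\vartheta)\big)-i\hbar Q(\xi)\Big),
$$
where $Q$ is a real quadratic polynomial with bounded coefficients.

Eight operators remain on the right. Two of their symbols are $\sigma_\pm$ composed with affine maps having bounded coefficients. Three are $E_+,\widetilde\phi,E_+$, and three are $E_-,\widetilde\phi,E_-$. These two groups are evaluated at affine functions of the respective forms
$$
x+\nabla P(\xi)+O(\hbar^2\langle\xi\rangle),\qquad x+2\nabla P(\xi-\vartheta)+O(\hbar^2\langle\xi\rangle).
$$
Every derivative of each of the eight symbols is $O(\omega^{-C})$, and $|\partial^\beta\widetilde\phi(y)|\le C\omega^{-q}\langle y\rangle^{-q}$ for every $q$. Since $P$ is nondegenerate, the arguments $y_1,y_2$ of the two factors $\widetilde\phi$ satisfy $\langle y_1\rangle\langle y_2\rangle\ge c\langle(x,\xi)\rangle$.

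By (A3), it follows that
$$\mathcal N_{t,t'}=\Omega(\hbar D)\operatorname{Op}(\sigma),\qquad \sigma=O(\omega^{-C})\ \text{ in }\mathscr S(\mathbb R^{2n}),$$
and that $\sigma$ differs from the pointwise product of the eight symbols by $O(\hbar\omega^{-C})=o(1)$ in $\mathscr S(\mathbb R^{2n})$. All these bounds are uniform in $t,t'$. In particular, $\mathcal N$ has a Schwartz kernel with seminorms $O(\hbar^{-C})$, so
$$
\|\mathcal Nu\|_s\le\hbar^{-C_s}\|u\|.\tag{6.7}
$$

Stationary phase at $\xi=\vartheta$ gives
$$
\operatorname{tr}\mathcal N_{t,t'}=(2\pi\hbar)^{-n}\iint\Omega\,\sigma\,dx\,d\xi
=\gamma_P\,\hbar^{-n/2}e^{-2iP(\vartheta)/\hbar}\Big(\int\sigma(x,\vartheta)\,dx+o(1)\Big),
$$
where $\gamma_P\ne0$ depends only on $P$. With $v=\nabla P(\vartheta)$, the last integral is
$$
\int E_+(x+v)^2E_-(x)^2\,\widetilde\phi(x+v)\widetilde\phi(x)\,(1+O(\omega))\,dx+o(1).
$$
Outside a fixed large ball the positive factor $E_+(x+v)^2E_-(x)^2$ equals $e^{-4K}$, so that region contributes $O(e^{-4K}\omega^{-n})=o(1)$. On the large ball the remaining factors tend uniformly to $1$. On a fixed small ball about $0$ the positive factor equals $1$, by the choice of $\Phi$. Thus the real part of the integral is at least some $c>0$. Averaging in $t,t'$, we obtain $|\operatorname{tr}\mathcal N|\ge1$.

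The $l$-th eigenvalue of the harmonic oscillator is at least $cl^{1/n}$. Hence (6.7) with $s=6n$ bounds the singular values by $s_l(\mathcal N)\le\hbar^{-C}l^{-3}$. Let $\lambda$ be an eigenvalue of largest modulus. By (A4),
$$
1\le\sum_l|\lambda_l|\le|\lambda|^{1/2}\sum_ls_l(\mathcal N)^{1/2}\le|\lambda|^{1/2}\hbar^{-C}.
$$
This proves the bound for $\lambda$. The bound for $g'=\lambda^{-1}\mathcal Ng'$ follows from (6.7). ∎

### 6.6. Proof of Theorem 2.2(iii)

Set $g=e^{K(\Phi+1)}g'$. By (6.2), $\|g\|\ge1$ and $\|g\|_s\le e^{3K}=e^{o(G)}$ for each $s$ and large $j$. By (6.6), $\mathcal Mg=\mu g$ with
$$
|\mu|\ge\omega^2\hbar^{6+C}e^{-2k}e^{4K}\ge e^K.
$$
Perform $J=\lfloor|\zeta|/6\rfloor$ round trips with independent parameters. They take a time at most $3\hbar J\le\omega$, and $JK\ge G/(7\omega)\geq 2G$. The mean of
$$
\overline{z_1z_1'\cdots z_Jz_J'}\ \,\mathcal U(z_J,z'_J)\cdots\mathcal U(z_1,z'_1)\,g
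$$
over all parameters is $\mathcal M^Jg=\mu^Jg$. So for at least one choice of the parameters, the solution with initial value $g$ reaches norm at least $e^{2G}$.

Place these piecewise constant coefficients in the time interval $[\omega,2\omega]$, starting at time $\omega$, and set the coefficients to zero at all other times. Replace $g$ by $F_{-\omega}g$, which preserves the bounds $e^{o(G)}$. Next, multiply the coefficients by a continuous function of $t$ with values in $[0,1]$ which vanishes at the switching times and equals $1$ outside a set of small measure. By Remark 3.2, if this set is small enough, the norm at time $2\omega$ is still at least $2e^G$.

Return to the original coordinates. This changes $\|g\|_s$ only by a power of $\omega$. Let $\mathcal C$ be the Banach space of continuous functions with norm $\sup_x\langle x\rangle^{-r}|c(x)|$. The coefficients (6.3) are bounded by $CK\langle x-x_\omega\rangle^{-r}$, so their norm in $\mathcal C$ is at most $CK\omega^{r/2}=C\omega^{3/2}\le\omega$. The potentials (6.5) have norm $\omega$.

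We now restore the index $j$ and write $\omega_j=\omega(\varepsilon_j)$. We have constructed coefficients $c^{(j)}_\alpha\in C([0,T];\mathcal C)$, supported in $[\omega_j,2\omega_j]$ and of norm at most $\omega_j$, together with data $g_j$ satisfying $\|g_j\|_s\le e^{o(G_j)}$. The solution for the coefficients $R_{\omega_j}c_\alpha^{(j)}$ has norm at least $2e^{G_j}$ at time $2\omega_j$.

The map $R_{\omega_j}:\mathcal C\to\mathscr S$ is continuous. By Remark 3.2 there is $\delta_j>0$ such that this norm remains at least $e^{G_j}$ under any change of the coefficients of size at most $\delta_j$ in $C([0,2\omega_j];\mathcal C)$. Pass to a subsequence with $\omega_{j+1}<\min(\omega_j/2,\delta_j)$, and set
$$
c_\alpha=\sum_jc_\alpha^{(j)}.
$$
The time supports are disjoint and the norms tend to zero, so $c_\alpha\in C([0,T];\mathcal C)\subset C([0,T];\mathscr S')$. On $[0,2\omega_j]$ the difference $c_\alpha-c_\alpha^{(j)}$ has norm at most $\omega_{j+1}<\delta_j$. Lemma 6.1 applies with $t_j=2\omega_j$, and the scale is not admissible. ∎

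**Remark 6.4.** The counterexamples in Sections 6.2 and 6.6 have $f=0$, a fixed Schwartz initial value, and coefficients which are continuous functions of polynomial growth.

## 7. Consistency in the case of regular coefficients

The very weak solutions constructed above reduce to the classical one when the coefficients and data are regular.

**Proposition 7.1.** *Assume (1.3), and let $c_\alpha,f\in C([0,T];\mathscr S)$ and $g\in\mathscr S$. Suppose $f_\varepsilon\to f$ and $g_\varepsilon\to g$ in these spaces. Then, for every scale and every pair $\phi,\psi$, the solutions $u_\varepsilon$ converge in $C([0,T];\mathscr S)$ to the solution $u$ of (1.2).*

*Proof.* By Taylor's formula, $R_\omega c_\alpha-c_\alpha=O(\omega)$ in $C([0,T];\mathscr S)$. By Remark 3.2, estimate (3.2) therefore holds for $S_\varepsilon$ uniformly in $\varepsilon$. Apply it to $u_\varepsilon-u$, whose initial value $g_\varepsilon-g$ and source $f_\varepsilon-f+(S-S_\varepsilon)u$ both tend to zero. ∎

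## Appendix. Pseudodifferential and trace class operators

**(A1) Anti-Wick quantisation** [8]. Let $\mathcal T$ and $\mathcal G$ be as in Section 5, and let $W$ be continuous and of polynomial growth. Then $\mathcal T^*W\mathcal T$ has Weyl symbol $W*\mathcal G$.

**(A2) Beals' theorem** [5; 17, Chapter 8]. Suppose that $B$ and all its iterated commutators with the $x_l$ and $D_l$ are bounded on $L^2$. Then $B=b^w(x,D)$ with $b$ smooth, and $\sup|b|$ is bounded by a constant times the sum of finitely many of these operator norms. Applying this to the commutators themselves, one bounds each derivative of $b(x,\xi/\hbar)$ by finitely many norms of commutators with the $x_l/\hbar$ and $D_l$, uniformly for $0<\hbar\le1$.

**(A3) Composition** [17, Chapter 4]. An order function is a function $m>0$ on $\mathbb R^{2n}$ with $m(X)\le C\langle X-X'\rangle^qm(X')$. The class $S(m)$ consists of the symbols satisfying $|\partial^\beta a|\le C_\beta m$ for all $\beta$. If $a_i\in S(m_i)$, then
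$$\operatorname{Op}(a_1)\operatorname{Op}(a_2)=\operatorname{Op}(a_1a_2+\hbar a_3).$$
Each seminorm of $a_3$ in $S(m_1m_2)$ is bounded by a constant times a product of seminorms of $a_1$ and $a_2$. The constant is independent of $\hbar\in(0,1]$, and it depends on the $m_i$ only through $C$ and $q$.

**(A4) The theorems of Lidskii and Weyl** [16]. Let $B$ be of trace class, with eigenvalues $\lambda_l$ counted with algebraic multiplicity and singular values $s_l$. Then $\operatorname{tr}B=\sum\lambda_l$, and $\sum|\lambda_l|^q\le\sum s_l^q$ for every $q>0$.
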